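# Optimal birth and death rates for collective random searches with dynamic redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent walkers join a search at rate $r_b$ and leave it at rate $r_d$. The effort of the group is the total time that its members spend searching. Campos and Méndez computed the mean effort for $r_d=0$ and showed that it has a minimum in $r_b$ for Brownian walkers on a line. We reduce the mean effort to a single integral for all rates and all first-passage laws, and we solve the two-rate optimization for one-dimensional diffusions, including Brownian motion towards a sphere in any dimension. For each $r_d$ the best $r_b$ is unique, and the optimized effort increases strictly with $r_d$. The only minimum therefore has $r_d=0$, and it costs less than Poissonian resetting at any rate. For an arbitrary first-passage law, the best constant birth rate costs at most $1+\sqrt2$ times as much as the best of all launch-and-withdrawal schedules, and this constant is sharp. We also derive the scaling of the optimum for distant targets in dimensions $d\ge2$.

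## Introduction

A group can shorten a random search by sending out more members, but it pays for each of them. Campos and Méndez [1] modeled this trade-off by letting walkers enter and leave the search at constant rates $r_b$ and $r_d$, a mechanism they named *dynamic redundancy*. They asked which pair of rates minimizes the mean collective search time (MCST), the time spent searching summed over all walkers. They solved the case $r_d=0$ and located a minimum in $r_b$ for Brownian walkers in 1d. In 2d and 3d they relied on simulations. They left the case $r_d>0$ open, with a preliminary report of minima at nontrivial combinations of the two rates.

Most later work concerns the time at which the target is found. Fast and time-dependent injection were studied in [2,3]. Linn and Kumar [4] and Mercado-Vásquez and Boyer [5,6] obtained the distribution of this time for $r_d>0$. Reference [4] proves that resetting is faster than dynamic redundancy with $r_b=r_d$. References [5,6] optimize $r_b$ at fixed $r_d$ for a cost made of the elapsed time and the number of walkers created. Meyer and Rieger [7] included the time spent by each walker in their cost, and optimized the launch times of walkers that never leave. To our knowledge, the two-rate problem of [1] has not been solved, and no general bound compares its optimum with the best possible regulation of the group.

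In this Letter we settle both points. The results are stated below and proved in the Supplementary Information (SI). The decimal values that we quote come from the literature and enter no proof.

**The model and its cost.** Let $\tau\in(0,\infty]$ be the first-passage time of a single walker that never leaves the search. We write

$$F(t)=\Pr(\tau\le t),\qquad S=1-F,\qquad g(t)=\int_0^tS,\qquad G(t)=\int_0^tF=t-g(t),$$

and assume that $F$ is not identically zero. The density of $\tau$, when it exists, is $f$.

One walker starts at $t=0$, and further independent walkers start at the points of a Poisson process of rate $r_b$. Each one leaves after an independent exponential time of rate $r_d$. If $n(t)$ walkers are active at time $t$ and the target is first reached at time $T$, the MCST is

$$C(r_b,r_d)=\langle T_c\rangle=\Big\langle\int_0^Tn(t)\,dt\Big\rangle .$$

**Connection to restart.** Two single-walker strategies serve as benchmarks. Poissonian resetting at rate $r$ and restart with a fixed period $\theta$ have mean search times [8–10]

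$$T_{\rm res}(r)=\frac{1-\tilde f(r)}{r\tilde f(r)},\qquad R(\theta)=\frac{g(\theta)}{F(\theta)},$$

where $\tilde f(r)=\langle e^{-r\tau}\rangle$. As noted in [1], $C\to T_{\rm res}(r_d)$ when $r_b\to0$. We use this limit to define $C(0,r_d)$, with $C(0,0)=\langle\tau\rangle$.

A *schedule* is any rule for launching and withdrawing walkers, possibly random, that is independent of their trajectories and finds the target with probability one. No schedule has an MCST below

$$\ell=\inf_{\theta:\,F(\theta)>0}R(\theta).$$

This is the optimality of periodic restart due to Luby, Sinclair and Zuckerman [9]. The SI includes the short proof for parallel walkers.

**Exact solution for arbitrary rates.** Define

$$A(t)=\int_0^te^{-r_du}S(u)\,du,\qquad P(t)=\int_{(0,t]}e^{-r_du}\,dF(u),\qquad B(t)=\int_0^tP .$$

For every first-passage law, every $r_b>0$ and every $r_d\ge0$,

$$\boxed{\,C(r_b,r_d)=r_b\int_0^\infty A(t)\,e^{-r_bB(t)}\,dt\,}\tag{1}$$

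In particular, the solution of [1] reduces to $C(r_b,0)=r_b\int_0^\infty g\,e^{-r_bG}dt$.

Equation (1) can be rewritten as

$$C=\frac{\int_0^\infty\rho\,g\,dt}{\int_0^\infty\rho\,F\,dt},\qquad \rho(t)=-\frac{d}{dt}\Big[r_b\,e^{-r_dt}\int_t^\infty e^{-r_bB(u)}du\Big]>0.\tag{2}$$

This is the mean search time of one walker restarted after independent periods with density proportional to $\rho$ [10]. Choosing the two rates thus amounts to choosing a distribution of restart periods.

**The optimum for diffusive walkers.** We call a first-passage law *regular* if it has a continuous density on $[0,\infty)$, with $f(0)=0$ and $f>0$ on $(0,\infty)$, and if

- **(R1)** $F$ is log-concave, that is, $f/F$ is nonincreasing;
- **(R2)** the hazard rate $f/S$ is unimodal, that is, it has no dip between two higher values.

Regularity holds for any one-dimensional diffusion with smooth drift and smooth positive diffusivity that is absorbed at one end of a half-line, or of an interval whose other end reflects. It therefore holds for Brownian motion towards a spherical target in any dimension. The SI deduces this from Yamazato's factorization of hitting times [11].

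**Theorem 1.** *Let the first-passage law be regular.*

*(i) For each $r_d\ge0$, the MCST has a unique minimizer $r_b^*(r_d)\in[0,\infty)$. It decreases strictly in $r_b$ below this value and increases strictly above it.*

*(ii) For $r_d>0$, we have $r_b^*(r_d)>0$ if and only if $T_{\rm res}'(r_d)<0$. For $r_d=0$, we have $r_b^*(0)>0$ if and only if $\langle\tau\rangle=\infty$ or $\langle\tau^2\rangle>2\langle\tau\rangle^2$.*

*(iii) The optimized cost $C^*(r_d)=\min_{r_b}C(r_b,r_d)$ is strictly increasing. The point $(r_b^*(0),0)$ is the global minimum of $C$ on the quadrant $r_b,r_d\ge0$, and its only local minimum. In particular,*

$$C^*(0)<T_{\rm res}(r)\qquad\text{for every }r>0.\tag{3}$$

The last condition in (ii) is the coefficient-of-variation criterion known from resetting [10].

Part (iii) is not a simple monotonicity in $r_d$. At a fixed small birth rate, mortality can lower the cost greatly, because it removes walkers that have strayed. The theorem says that retuning the birth rate always does better.

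The mechanism can be read from Eq. (2). The function $R$ has a single valley, so a good distribution of periods should be concentrated on that valley. For $r_d=0$, $\rho$ is an exponential function of $G(t)$. For $r_d>0$, it turns out to be strictly log-convex in $G(t)$. A suitable exponential then puts more weight inside the valley and less on both sides.

**Bounds for arbitrary walkers.** The next result needs no regularity.

**Theorem 2.** *(i) For every first-passage law,*

$$\ell\le\inf_{r_b,r_d}C(r_b,r_d)\le\inf_{r_b}C(r_b,0)\le(1+\sqrt2)\,\ell .\tag{4}$$

*More precisely, take any $\theta$ with $p=F(\theta)>0$ and let $\mu=\langle\tau\mid\tau\le\theta\rangle$. The rates $r_b=\sqrt{2(1-p)}/(p\mu)$ and $r_d=0$ give*

$$C\le\Big(1+\sqrt{2(1-p)}\Big)R(\theta),\qquad\langle T\rangle\le\Big(1+\sqrt{(1-p)/2}\Big)\mu .\tag{5}$$

*(ii) The constant $1+\sqrt2$ cannot be lowered, even when both rates are optimized and only diffusions are allowed.*

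*(iii) If one optimizes over all schedules without withdrawals, the sharp constant is*

$$\Lambda=\inf\Big\{\sum_{k\ge1}x_ke^{-x_{k-1}}:\ 0=x_0\le x_1\le x_2\le\cdots\to\infty\Big\}.$$

The number $\Lambda$ is the value of the one-sided linear search problem for an exponentially distributed target [12], numerically about $2.36$. In the worst case, therefore, designing every launch time gains only about 2% over a constant birth rate. For comparison, the sharp constant for Poissonian resetting is $e$ (see the SI, and [13] for other universal bounds on restart).

Equation (5) also shows what the extra effort buys. When $p$ is small, periodic restart needs an elapsed time close to $\theta/p$. Dynamic redundancy needs at most $(1+1/\sqrt2)\theta$, however small $p$ is.

**Brownian walkers in 1d.** Let $x_0$ be the distance to the target and $D$ the diffusion coefficient. Reference [1] found a minimum $C\approx1.489\,x_0^2/D$ at $r_b\approx7.55\,D/x_0^2$ on the axis $r_d=0$. By Theorem 1, this is the optimum of the full model. A minimum with $r_d>0$ can arise only under a constraint, such as a prescribed $r_b$.

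Optimal resetting costs $1.544\,x_0^2/D$, at the rate $r^*\approx2.54\,D/x_0^2$ [8], in agreement with Eq. (3). The best schedule costs $\ell\approx1.336\,x_0^2/D$ [14].

If mortality is imposed from outside, part (ii) gives a transition exactly at $r_d=r^*$. Below it, the optimal birth rate is positive and the walkers overlap in time. At and above it, the optimum is the limit $r_b\to0$, in which they search one after another.

**Brownian walkers in higher dimensions.** Let the target be a sphere of radius $a$ centered at distance $x_0$ from the starting point. Theorem 1 gives a unique optimum, with $r_d=0$ and $r_b^*>0$. To describe it for a distant target, set $t_D=x_0^2/4D$ and

$$\varepsilon=\begin{cases}1/[2\ln(x_0/a)],&d=2,\\ (a/x_0)^{d-2}/\Gamma(d/2-1),&d\ge3.\end{cases}$$

Define also

$$\Psi_d(u)=\int_0^u(u-s)\,s^{-d/2}e^{-1/s}ds,\qquad j_d(\xi)=\xi\int_0^\infty u\,e^{-\xi\Psi_d(u)}du .$$

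**Theorem 3.** *The function $j_d$ has a unique minimizer $\xi_d\in(0,\infty)$. As $x_0/a\to\infty$,*

$$r_b^*\simeq\frac{\xi_d}{\varepsilon\,t_D},\qquad C^*\simeq j_d(\xi_d)\,\frac{t_D}{\varepsilon},\tag{6}$$

*in the sense that the ratio of the two sides tends to one.*

For $d\ge3$ this gives $r_b^*\propto x_0^{d-4}$ and $C^*\propto x_0^d$. As the target recedes, the optimal rate falls in three dimensions, tends to a constant in four, and grows in five or more.

The arXiv version of [1] fits $C^*\sim(r_b^*)^{-\beta}$ to simulations, with $\beta\approx1.20$ in 2d and $\beta\approx2.43$ in 3d. Equation (6) shows that the asymptotic exponents are $\beta=1$ in 2d, with logarithmic corrections, and $\beta=3$ in 3d.

**Discussion and open problems.** A diffusive group that can choose its recruitment rate gains nothing in effort from memoryless abandonment. Parts (i) and (iii) of Theorem 1 remain true if each launch carries an additional fixed cost, as shown in the SI. Withdrawal at a prescribed age can help, but by Theorem 2 it can never save more than a factor $1+\sqrt2$.

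Two questions remain open. We have not shown that mortality is harmful for every weighted sum of effort and elapsed time. We have also taken the first-passage law as fixed, whereas a cost averaged over unknown target distances might favor a positive death rate.

---

# Supplementary Information

We abbreviate $b=r_b$ and $\delta=r_d$.

## Derivation of the MCST

Let each walker run until it hits the target or leaves, regardless of the others. Among the walkers born in $(0,t]$, the number that have hit by time $t$ is Poisson with mean $bB(t)$. The number that are active and have not hit is an independent Poisson variable with mean $bA(t)$.

The initial walker has not hit with probability $1-P(t)$. It is active and has not hit with probability $A'(t)$. Hence $\Pr(T>t)=(1-P)e^{-bB}$, as in [4,5], and

$$\langle n(t)\mathbf 1_{T>t}\rangle=e^{-bB}\big[A'+bA(1-P)\big]=bAe^{-bB}+\frac{d}{dt}\big(Ae^{-bB}\big).$$

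Since $A\le t$ and $B$ grows linearly, the last term integrates to zero. This proves Eq. (1).

The identity $b\int_0^\infty Pe^{-bB}dt=1$ gives, for any constant $c$,

$$C(b,\delta)-c=b\,I(b),\qquad I(b)=\int_0^\infty\varphi\,e^{-bB}dt,\qquad\varphi=A-cP.\tag{S1}$$

It also gives

$$\langle T\rangle=\int_0^\infty e^{-bB}dt-\frac1b .\tag{S2}$$

Substituting $t=u/b$ in Eq. (1) shows that

$$\lim_{b\to0}C(b,\delta)=A(\infty)/P(\infty),\tag{S3}$$

by dominated convergence if $A(\infty)<\infty$ and by Fatou's lemma otherwise. The limit is $T_{\rm res}(\delta)$ for $\delta>0$ and $\langle\tau\rangle$ for $\delta=0$.

We need Eq. (2) in a more general form. Consider a larger death rate $\delta_1=\delta+\eta$, with $\eta\ge0$, and denote its functions by $A_1,P_1,B_1$. Then $A_1'=e^{-\eta t}A'$ and $dP_1=e^{-\eta t}dP$. Set

$$W(t)=b\int_t^\infty e^{-bB_1(u)}du,\qquad\rho=-\big(e^{-\eta t}W\big)' .\tag{S4}$$

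Exchanging the order of integration twice gives

$$\int_0^\infty\rho A\,dt=\int_0^\infty WA_1'\,dt=C(b,\delta_1),\qquad\int_0^\infty\rho P\,dt=\int_0^\infty W\,dP_1=1.\tag{S5}$$

The case $\delta=0$ is Eq. (2). For $b=0$ and $\eta>0$, the outer equalities in (S5) hold with $\rho=\eta e^{-\eta t}/P_1(\infty)$.

## Regularity of diffusive first-passage laws

We say that a continuous function $u$ has *type* $(+,-,+)$ if there are no $t<t'<t''$ with $u(t)<0$, $u(t')>0$ and $u(t'')<0$. Equivalently, $u\le0$ on an interval, possibly empty or unbounded, and $u\ge0$ elsewhere. Condition (R2) says that $S-cf$ has this type for every $c>0$.

The type is preserved by pointwise limits and by multiplication by positive functions. It is also preserved by the map

$$u\mapsto U(t)=U_0+\int_0^tu,\qquad U_0\ge0,\tag{S6}$$

because $U$ rises from a nonnegative value, then falls, then rises. The sign-counting arguments below are of the kind used in total positivity [15], in the study of hazard rates [16], and for diffusion hitting times [17].

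**Factorization.** We recall the derivation of Yamazato's result [11] in our setting. Let the walker start at $x_0>a$ and be absorbed at $a$. Write its generator as $\mathcal L=m^{-1}\partial_x(k\,\partial_x)$, with $m$ and $k$ smooth and positive.

Let $y_s$ solve $\mathcal Ly=sy$ with $y(a)=0$ and $k(a)y'(a)=1$. Let $p_t$ be the transition density of the absorbed walker with respect to $m(x)dx$. The function $x\mapsto\langle e^{-s\tau}\rangle_x$ is the decreasing solution of the same equation, and its Wronskian with $y_s$, multiplied by $k$, equals one. The standard formula for the Green function [18] therefore gives

$$\int_0^\infty e^{-st}p_t(x_0,x_0)\,dt=y_s(x_0)\,\tilde f(s).$$

As a function of $s$, $y_s(x_0)$ is entire of order $1/2$. Its zeros are $-\lambda_j$, where $\lambda_j>0$ are the Dirichlet eigenvalues of $-\mathcal L$ on $(a,x_0)$. Hence

$$y_s(x_0)=y_0(x_0)\prod_j(1+s/\lambda_j),\qquad\sum_j\lambda_j^{-1}<\infty .$$

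By the spectral theorem, $p_t(x_0,x_0)$ is a positive mixture of exponentials. It follows that $\tau$ is distributed as an independent sum $\sigma+\sum_jE_j$. Here $E_j$ is exponential with rate $\lambda_j$, and $\sigma\in(0,\infty]$ has density

$$f_0(t)=\frac{p_t(x_0,x_0)}{y_0(x_0)}=\int\lambda e^{-\lambda t}\,\nu(d\lambda),$$

where $\nu$ is a measure on $(0,\infty)$ of mass $\Pr(\tau<\infty)$.

The density of $E_1+E_2$ is bounded and uniformly continuous on $\mathbb R$, and it vanishes on $(-\infty,0]$. Thus $f$ is continuous and $f(0)=0$. Moreover, $f>0$ on $(0,\infty)$, because $f_0>0$ and $\sum_jE_j$ is arbitrarily small with positive probability.

**Proof of (R1).** The distribution function of $\sigma$ is concave on $[0,\infty)$, hence log-concave. Log-concavity is preserved by convolution with an exponential density [19] and by pointwise limits.

**Proof of (R2).** Restrict $\nu$ to $(0,n]$ and keep only $E_1,\dots,E_n$. The resulting densities converge uniformly to $f$, by the uniform continuity just noted, and the survival functions converge as well. It suffices to treat this truncated law.

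Let $f_j$ be the density of $\sigma+E_1+\dots+E_j$, and put $u_j=f_j+cf_j'$. The function

$$e^{t/c}u_0(t)=\int\lambda(1-c\lambda)\,e^{(1/c-\lambda)t}\,\nu(d\lambda)$$

is nondecreasing, so $u_0$ has type $(+,-,+)$. Differentiating the convolution that defines $f_j$ gives

$$e^{\lambda_jt}u_j(t)=\lambda_j\Big[c\,f_{j-1}(0)+\int_0^te^{\lambda_js}u_{j-1}(s)\,ds\Big].$$

By (S6) and induction, $u_n$ has type $(+,-,+)$.

Now $(S-cf)'=-u_n$. So $S-cf$ falls, then rises, then falls, and it tends to $S(\infty)\ge0$. It is nonnegative throughout the last of these phases, and therefore has type $(+,-,+)$. ∎

**Two consequences of regularity.** Fix $\delta\ge0$ and $c>0$.

First, $\varphi=A-cP$ satisfies $\varphi(0)=0$ and $\varphi'=e^{-\delta t}(S-cf)$. Hence **$\varphi$ has type $(+,-,+)$ and is positive for small $t>0$.** Whenever $\varphi$ takes negative values, we write

$$t_1=\inf\{t:\varphi(t)<0\}>0,\qquad t_2=\sup\{t:\varphi(t)<0\}\le\infty .$$

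Then $\varphi\le0$ on $(t_1,t_2)$ and $\varphi\ge0$ elsewhere. Moreover,

$$\varphi(t_3)>0\text{ for some }t_3>t_2\quad\Longrightarrow\quad C(0,\delta)>c.\tag{S7}$$

To see this, take $c'$ slightly larger than $c$. The function $A-c'P$ is negative somewhere before $t_3$ and positive at $t_3$, so it is nonnegative after $t_3$. Equation (S3) then gives $C(0,\delta)\ge c'$.

Second, **$P$ is log-concave.** Integration by parts gives

$$\frac{P(t)}{P'(t)}=\frac{F(t)}{f(t)}\Big[1+\delta\int_0^te^{\delta s}\,\frac{F(t-s)}{F(t)}\,ds\Big],$$

and both factors are nondecreasing in $t$ by (R1).

## Optimal birth rate at fixed mortality

**Proof of Theorem 1(i).** Suppose that $\partial_bC$ vanishes at some $b_0>0$, and take $c=C(b_0,\delta)$. By (S1), $I(b_0)=I'(b_0)=0$. Therefore

$$\int_0^\infty\varphi\,e^{-b_0B}\,L(B)\,dt=0\qquad\text{for every affine function }L.\tag{S8}$$

Taking $L=1$ shows that $\varphi$ is negative somewhere. If $\varphi\le0$ on all of $(t_1,\infty)$, the choice $L(z)=z-B(t_1)$ makes the integral strictly negative, a contradiction. So $t_2<\infty$, and $\varphi$ is positive somewhere beyond $t_2$. By (S7), $C(0,\delta)>c$.

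Now let $b>0$ with $b\ne b_0$. Let $L$ agree with the strictly convex function $z\mapsto e^{(b_0-b)z}$ at $z=B(t_1)$ and $z=B(t_2)$. The difference $e^{(b_0-b)B}-L(B)$ is negative on $(t_1,t_2)$ and positive outside $[t_1,t_2]$. By (S8),

$$I(b)=\int_0^\infty\varphi\,e^{-b_0B}\big[e^{(b_0-b)B}-L(B)\big]dt>0 .$$

Thus any stationary point is the strict global minimizer, and there is at most one.

Finally, the substitution $z=bB(t)$ in Eq. (1) gives

$$C(b,\delta)=\int_0^\infty e^{-z}\,\frac AP\big(B^{-1}(z/b)\big)\,dz.\tag{S9}$$

Since $A/P\to\infty$ as $t\to0$, Fatou's lemma shows that $C\to\infty$ as $b\to\infty$. If there is no stationary point, $C$ is therefore strictly increasing and $b^*=0$. Otherwise it decreases strictly up to the stationary point and increases strictly after it. ∎

**Proof of Theorem 1(ii).** If $C(0,\delta)=\infty$, then $b^*>0$. Otherwise take $c=C(0,\delta)$, so that $\varphi(\infty)=0$. We claim that $b^*>0$ if and only if $\int_0^\infty\varphi\,dt<0$.

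As $b\to0$, $I(b)\to\int\varphi$. If this integral is negative, small positive rates beat $b=0$.

Suppose instead that $\int\varphi\ge0$. If $\varphi\ge0$ everywhere, then $I(b)>0$ for all $b>0$. If not, (S7) forces $\varphi\le0$ on $(t_1,\infty)$, and then $I(b)>e^{-bB(t_1)}\int\varphi\ge0$. This proves the claim.

For $\delta>0$, write $T_{\rm res}=\tilde S/\tilde f$, where $\tilde S$ is the Laplace transform of $S$. Then

$$\int_0^\infty\varphi\,dt=-\int_0^\infty te^{-\delta t}(S-cf)\,dt=\tilde S'(\delta)-c\tilde f'(\delta)=\tilde f(\delta)\,T_{\rm res}'(\delta).$$

For $\delta=0$, we have $\varphi=cS-\int_t^\infty S$, whose integral is $\langle\tau\rangle^2-\langle\tau^2\rangle/2$. ∎

## Growth of the optimal MCST with mortality

Fix $\delta\ge0$, $\eta>0$ and $b\ge0$, and let $\rho$ be the weight in (S5).

**Lemma 1.** *As a function of $z=B(t)$, $\ln\rho$ is strictly decreasing and strictly convex.*

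*Proof.* Put $M=-\rho'/\rho$, so that $d\ln\rho/dz=-M/P$. We must show that $M>0$ and that $M/P$ is strictly decreasing. For $b=0$ this is clear, because $M=\eta$.

For $b>0$, define

$$\kappa=-\frac{W'}{W}=\Big(\int_0^\infty e^{-b[B_1(t+u)-B_1(t)]}du\Big)^{-1},\qquad\omega=\frac{\kappa}{\eta+\kappa}.$$

Then $\kappa'=\kappa(\kappa-bP_1)$ and $\rho=e^{-\eta t}W(\eta+\kappa)$. Differentiation gives

$$M=\eta+(\eta+bP_1)\,\omega>0.\tag{S10}$$

Fix $t>0$ and set $\alpha=P'(t)/P(t)>0$. By log-concavity, $P(t+u)\le P(t)e^{\alpha u}$ for $u\ge0$. Since $P_1(t)\ge e^{-\eta t}P(t)$, it follows that

$$P_1(t+u)-P_1(t)\le e^{-\eta t}\big[P(t+u)-P(t)\big]\le P_1(t)\,(e^{\alpha u}-1).$$

Consequently

$$P_1'(t)\le\alpha P_1(t),\qquad B_1(t+u)-B_1(t)\le P_1(t)\,\frac{e^{\alpha u}-1}{\alpha}.$$

Insert the second bound into the definition of $\kappa$ and substitute $v=bP_1(t)(e^{\alpha u}-1)/\alpha$. Jensen's inequality gives

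$$\frac1\kappa\ge\int_0^\infty\frac{e^{-v}\,dv}{bP_1+\alpha v}\ge\frac1{bP_1+\alpha}.$$

Also $\kappa\ge bP_1$, because $P_1$ is increasing. Hence $0\le\kappa-bP_1\le\alpha$.

Using $\omega'=\eta\,\omega\,(\kappa-bP_1)/(\eta+\kappa)$, we obtain

$$M'=bP_1'\,\omega+\eta\,\omega\,(\kappa-bP_1)\,\frac{\eta+bP_1}{\eta+\kappa}\le\alpha\,\omega\,(bP_1+\eta)=\alpha(M-\eta)<\alpha M .$$

This is the inequality $(M/P)'<0$. ∎

**Proof of Theorem 1(iii).** Take $c=C(b,\delta+\eta)$, which is finite. We find $b'>0$ with $C(b',\delta)<c$. By (S1), it suffices to achieve $I(b')<0$.

Equation (S5) gives $\int\rho\,\varphi\,dt=0$, so $\varphi$ is negative somewhere. There are two cases.

If $t_2<\infty$, set

$$b'=\frac{\ln[\rho(t_1)/\rho(t_2)]}{B(t_2)-B(t_1)}>0,\qquad\hat\rho(t)=\rho(t_1)\,e^{-b'[B(t)-B(t_1)]}.$$

The functions $\hat\rho$ and $\rho$ agree at $t_1$ and $t_2$. By Lemma 1, $\hat\rho>\rho$ on $(t_1,t_2)$ and $\hat\rho<\rho$ outside $[t_1,t_2]$. So $\varphi\,(\hat\rho-\rho)\le0$, with strict inequality for small $t$. Therefore $\int\hat\rho\,\varphi\,dt<0$, which means $I(b')<0$.

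If $t_2=\infty$, then $\varphi\,[\rho(t_1)-\rho]\le0$, again strictly for small $t$, because $\rho$ is strictly decreasing. Hence $\int\varphi\,dt\in[-\infty,0)$, and $I(b')<0$ for all small $b'>0$.

Choosing $b=b^*(\delta+\eta)$ proves that $C^*$ is strictly increasing. Choosing $b=0$ and $\delta=0$ proves Eq. (3).

It remains to exclude other local minima. By part (i), any local minimum lies on the curve $b=b^*(\delta)$. This curve is continuous. Indeed, $C$ is continuous in $\delta$ at fixed $b>0$, so the strict inequalities between values of $C$ that bracket $b^*$ persist for nearby $\delta$. A point of the curve with $\delta>0$ thus has nearby points of lower cost. ∎

**Launch costs.** The mean number of walkers launched is $1+b\langle T\rangle$ [5], which equals $b\int_0^\infty e^{-bB}dt$ by (S2). A cost $K\ge0$ per launch therefore replaces $A$ by $A+K$ in Eq. (1). The same holds in (S5), because $\int\rho\,dt=W(0)$ is the mean number launched. By (S6), $A+K-cP$ still has type $(+,-,+)$. The proofs of parts (i) and (iii) apply unchanged.

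## Derivation of the universal bounds

**The lower bound $\ell$.** Fix a schedule. Let $\theta_i$ be the time for which walker $i$ would remain active if its own first-passage time $\tau_i$ were infinite, with $\theta_i=0$ if it is never launched. This time is independent of $\tau_i$.

The walker is actually active for a time $\min(\tau_i,\theta_i)$, whose mean is $\langle g(\theta_i)\rangle$. It ends the search with probability at most $\langle F(\theta_i)\rangle$. Since $g\ge\ell F$,

$$\langle T_c\rangle=\sum_i\langle g(\theta_i)\rangle\ge\ell\sum_i\langle F(\theta_i)\rangle\ge\ell .$$

**Proof of Theorem 2(i).** Take $\delta=0$. By Jensen's inequality,

$$G(t)=\langle(t-\tau)_+\rangle\ge p\,(t-\mu)_+ .$$

The integrand of Eq. (1) is $(t-G)e^{-bG}$, which decreases with $G\in[0,t]$. Replacing $G$ by its lower bound in Eqs. (1) and (S2) yields

$$C(b,0)\le\frac{b\mu^2}2+\frac\mu p+\frac{1-p}{bp^2},\qquad\langle T\rangle\le\mu+\frac{1-p}{bp}.$$

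At $b=\sqrt{2(1-p)}/(p\mu)$, the first bound equals $\big(1+\sqrt{2(1-p)}\big)\mu/p$, and the second is the one in Eq. (5). If $p=1$, then $b=0$ and $C=\langle T\rangle=\mu$.

Finally, $g(\theta)=p\mu+(1-p)\theta\ge\mu$, so $\mu/p\le R(\theta)$. This proves Eq. (5). Taking the infimum over $\theta$ proves Eq. (4). ∎

**Proof of Theorem 2(ii) for general laws.** Consider the two-point law with $\tau=1$ with probability $p$, and $\tau=\infty$ otherwise. It has $\ell=1/p$.

Put $\gamma=bpe^{-\delta}$. Then $bB(t)=\gamma(t-1)_+$ and $A(t)\ge(1-p)\int_0^te^{-\delta u}du$. Equation (1) gives

$$\frac{p\,C(b,\delta)}{1-p}\ge\gamma\int_0^1ue^{\delta u}du+\int_0^1e^{\delta u}du+\frac1{\gamma+\delta}\ge1+\frac{\gamma+\delta}2+\frac1{\gamma+\delta}\ge1+\sqrt2 .$$

This holds for all rates, and sharpness follows on letting $p\to0$. A diffusive example is given in the last section. ∎

**Proof of Theorem 2(iii).** For the upper bound, fix $\theta$ with $p=F(\theta)>0$ and an admissible sequence $(x_k)$. Divide time into rounds of length $\theta$. At the start of round $k$, launch a Poisson number of walkers with mean $(x_k-x_{k-1})/p$.

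Round $k$ is reached only if no earlier walker has $\tau\le\theta$, an event of probability $e^{-x_{k-1}}$. Given this event, the number of earlier walkers has mean $(1-p)x_{k-1}/p$, and each costs at most $\theta$ during the round. Each new walker costs at most $g(\theta)$ on average. Since $(1-p)\theta\le g(\theta)$,

$$\langle T_c\rangle\le R(\theta)\sum_{k\ge1}x_ke^{-x_{k-1}} .$$

Taking both infima gives $\Lambda\ell$.

For the lower bound, use the two-point law and condition on the schedule. Let $N(t)$ count the launches up to time $t$, with $N=0$ for $t<0$. Then

$$\langle T_c\rangle=\int_0^\infty N(t)(1-p)^{N(t-1)}dt=\int_0^1du\sum_{k\ge1}N(u+k-1)\,(1-p)^{N(u+k-2)} .$$

This is infinite if $N$ is bounded and not identically zero. Otherwise, the sequence $x_k=-N(u+k-1)\ln(1-p)$ is admissible for each $u\in(0,1)$. Hence $\langle T_c\rangle/\ell\ge\Lambda p/|\ln(1-p)|$, which tends to $\Lambda$ as $p\to0$. ∎

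**The constant for Poissonian resetting.** Jensen's inequality gives $\tilde f(r)\ge pe^{-r\mu}$. Hence $T_{\rm res}(1/\mu)\le e\mu/p\le eR(\theta)$. For the two-point law, $T_{\rm res}(r)\ge(1-p)e^r/(rp)\ge(1-p)\,e\,\ell$. The sharp constant is therefore $e$.

## Limiting behavior for rare hits

**Lemma 2.** *Suppose that, in a suitable time unit, a family of regular laws satisfies $F/\varepsilon\to\Phi$ as $\varepsilon\to0$. Convergence is required at the continuity points of $\Phi$, which is finite and not identically zero. Put*

$$\Psi(u)=\int_0^u\Phi,\qquad j(\xi)=\xi\int_0^\infty u\,e^{-\xi\Psi(u)}du .$$

*If $j$ has a unique minimizer $\xi^*\in(0,\infty)$, then $\varepsilon b^*(0)\to\xi^*$ and $\varepsilon C^*(0)\to j(\xi^*)$.*

*Proof.* By Eq. (1),

$$\varepsilon\,C(\xi/\varepsilon,0)=\xi\int_0^\infty g\,e^{-\xi G/\varepsilon}du .$$

Pointwise, $g(u)\to u$ and $G/\varepsilon\to\Psi$. Choose a continuity point $u_0$ with $\Phi(u_0)>0$. For small $\varepsilon$ we have $G(u)/\varepsilon\ge\Phi(u_0)(u-u_0)_+/2$. Dominated convergence then gives $\varepsilon C(\xi/\varepsilon,0)\to j(\xi)$.

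The integrals are monotone in $\xi$ and their limit is continuous, so the convergence is uniform on compact subsets of $(0,\infty)$.

For small $h>0$ we have $j(\xi^*\pm h)>j(\xi^*)$. The same inequalities hold for $\varepsilon C$ once $\varepsilon$ is small. Theorem 1(i) then places $\varepsilon b^*$ within $h$ of $\xi^*$, and uniform convergence gives the limit of the cost. ∎

**Proof of Theorem 3.** Measure time in units of $t_D$ and put $q=d/2-1$. The hitting time of the sphere has Laplace transform [18]

$$\tilde f(s)=\Big(\frac a{x_0}\Big)^q\,\frac{K_q(2\sqrt s)}{K_q(2\sqrt s\,a/x_0)},$$

where $K_q$ is the modified Bessel function. For small $y$, $K_0(y)\simeq\ln(1/y)$, and $K_q(y)\simeq\frac12\Gamma(q)(2/y)^q$ if $q>0$. Therefore

$$\frac{\tilde f(s)}\varepsilon\to2s^{q/2}K_q(2\sqrt s)=\int_0^\infty e^{-su}u^{-d/2}e^{-1/u}du .$$

The continuity theorem for Laplace transforms of measures [20] gives

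$$\frac{F(u)}{\varepsilon}\to\Phi(u)=\int_0^us^{-d/2}e^{-1/s}ds .$$

So $\Psi=\Psi_d$ and $j=j_d$.

The ratio $u/\Phi(u)$ diverges both as $u\to0$ and as $u\to\infty$. The representation (S9), with $(A,P,B)$ replaced by $(u,\Phi,\Psi)$, shows that $j_d$ diverges at both ends of $(0,\infty)$. It therefore has a minimum.

The function $u-c\Phi$ is the pointwise limit of $g-(c/\varepsilon)F$, so it has type $(+,-,+)$. It is also positive for small $u$. The argument following (S8) then shows that the minimizer is unique. Lemma 2 gives Eq. (6). ∎

**Proof of Theorem 2(ii) for diffusions.** Take Brownian walkers in 1d with drift $v$ away from the target, and let ${\rm Pe}=vx_0/D\to\infty$. A walker hits the target with probability $\varepsilon=e^{-\rm Pe}$. Conditioned on a hit, $\tau$ is inverse Gaussian, with mean $1$ and variance $2/{\rm Pe}$ in units of $x_0/v$.

Thus $\Phi$ is the unit step at $u=1$, and

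$$j(\xi)=\frac\xi2+1+\frac1\xi .$$

Lemma 2 and Theorem 1(iii) give $\varepsilon\min_{b,\delta}C\to1+\sqrt2$. For every $h>0$, we also have $\varepsilon\ell\le\varepsilon R(1+h)\to1+h$. Together with Eq. (4), this shows that $\min_{b,\delta}C/\ell\to1+\sqrt2$. ∎

## References

1. D. Campos and V. Méndez, Phys. Rev. E **109**, 064109 (2024); arXiv:2311.17828.
2. H.-R. Tung and S. D. Lawley, SIAM J. Appl. Math. **85**, 2145 (2025); and arXiv:2508.14202.
3. D. S. Grebenkov, R. Metzler and G. Oshanin, Phys. Rev. Research **7**, 023239 (2025).
4. S. Linn and A. Kumar, arXiv:2601.07096 (2026).
5. G. Mercado-Vásquez and D. Boyer, arXiv:2602.11095 (2026).
6. D. Boyer and G. Mercado-Vásquez, arXiv:2611.04843 (2026).
7. H. Meyer and H. Rieger, Phys. Rev. E **111**, 064112 (2025).
8. M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).
9. M. Luby, A. Sinclair and D. Zuckerman, Inf. Process. Lett. **47**, 173 (1993).
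10. S. Reuveni, Phys. Rev. Lett. **116**, 170601 (2016); A. Pal and S. Reuveni, Phys. Rev. Lett. **118**, 030603 (2017).
11. M. Yamazato, Nagoya Math. J. **119**, 143 (1990).
12. Y. Baryshnikov and V. Zharnitsky, *Search on the brink of chaos*, arXiv:1108.2498.
13. D. Starkov and S. Belan, arXiv:2209.06611; S. Belan, arXiv:2403.08409.
14. A. Pal, A. Kundu and M. R. Evans, J. Phys. A **49**, 225001 (2016); U. Bhat, C. De Bacco and S. Redner, J. Stat. Mech. (2016) 083401.
15. S. Karlin, *Total Positivity* (Stanford University Press, 1968).
16. R. E. Glaser, J. Am. Stat. Assoc. **75**, 667 (1980).
17. W. Jedidi and T. Simon, Stat. Probab. Lett. **102**, 38 (2015).
18. A. N. Borodin and P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed. (Birkhäuser, 2002).
19. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
20. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1, Theorem 2a.
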